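# Least upper bounds on Ricci curvature for toric Fano manifolds and polarized manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Li computed the greatest lower bound on Ricci curvature of a toric Fano manifold from the barycenter of its polytope. We extend his criterion from $t<1$ to every real parameter $t\neq1$. This determines the least upper bound on Ricci curvature among all Kähler metrics in $c_1(X)$, invariant or not. More generally, for any polarized manifold $(X,L)$ we give a necessary and sufficient condition, in terms of divisors over $X$, for $c_1(L)$ to contain a Kähler metric with $Ric(\omega)<t\omega$.

## 1 Introduction

Let $X$ be a Fano manifold. We ask for which real $t\ne1$ there are Kähler forms $\omega,\alpha\in c_1(X)$ with
$$Ric(\omega)=t\omega+(1-t)\alpha. \tag*{$(*)_t$}$$
For $t<1$ this means $Ric(\omega)>t\omega$, and for $t>1$ it means $Ric(\omega)<t\omega$. So there are two thresholds:
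$$R(X)=\sup\{t:\exists\,\omega\in c_1(X),\ Ric(\omega)>t\omega\},\qquad U(X)=\inf\{t:\exists\,\omega\in c_1(X),\ Ric(\omega)<t\omega\}.$$

The first was studied by Tian [T] and Székelyhidi [S]. Li [L] computed it for toric $X$, using the estimates of Wang–Zhu [WZ]. For a general Fano manifold, Berman–Boucksom–Jonsson [BBJ] and Cheltsov–Rubinstein–Zhang [CRZ] proved $R(X)=\min\{1,\delta(X)\}$. See K. Zhang [Z] for other polarizations.

For $t>1$ the twisting form $(1-t)\alpha$ is negative, and the convexity behind these results is lost. The closest earlier work we know is that of Berman–Berndtsson [BB], who construct singular toric Kähler–Einstein metrics whose boundary divisor may have negative coefficients. We know of no earlier formula for $U(X)$.

Let $X_\triangle$ be the toric Fano manifold of a reflexive polytope $\triangle$, with origin $O$ and barycenter $P_c$. If $P_c\ne O$, the line through these points meets $\partial\triangle$ in two points $Q,Q'$, named so that the order is $Q,O,P_c,Q'$.

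**Theorem 1.** *For every real $t\ne1$, equation $(*)_t$ has a solution $(\omega,\alpha)$ on $X_\triangle$ if and only if $-\frac{t}{1-t}P_c$ is an interior point of $\triangle$. In particular, if $P_c\ne O$,*
$$R(X_\triangle)=\frac{|\overline{OQ}|}{|\overline{P_cQ}|},\qquad U(X_\triangle)=\frac{|\overline{OQ'}|}{|\overline{P_cQ'}|}.$$

**Remark 1.** The range $0<t<1$ is Li's theorem, and $t\le0$ follows from Yau's theorem. We prove the range $t>1$. No symmetry is assumed of $\omega$ or $\alpha$. For invariant forms, necessity is immediate from the barycenter identity in [L], but averaging over the torus need not preserve an upper Ricci bound.

The upper bound can be determined without the toric and Fano hypotheses. Let $X$ be a projective manifold of dimension $n$. Let $v=\mathrm{ord}_E$, where $E$ is a prime divisor on a smooth birational model $\pi:X'\to X$. For an ample class $L$ put
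$$A(v)=1+\mathrm{ord}_E K_{X'/X},\qquad S_L(v)=\frac1{L^n}\int_0^\infty \mathrm{vol}(\pi^*L-xE)\,dx,$$
$$T_L(v)=\sup\{x:\pi^*L-xE\text{ is pseudoeffective}\}.$$

**Theorem 2.** *Let $L$ be an ample $\mathbb Q$-line bundle on a projective manifold $X$, and let $t>0$. There is a Kähler metric $\omega\in c_1(L)$ with $Ric(\omega)<t\omega$ if and only if $K_X+tL$ is ample and*
$$\inf_v\frac{A(v)+T_{K_X+tL}(v)}{S_L(v)}>t. \tag{1}$$
*In particular, for every Fano manifold, with $S=S_{-K_X}$ and $T=T_{-K_X}$,*
$$U(X)=\max\Big\{1,\ \sup_v\frac{T(v)-A(v)}{T(v)-S(v)}\Big\}. \tag{2}$$

**Remark 2.** Formula (2) is the counterpart of $R(X)=\min\{1,\inf_v A(v)/S(v)\}$. The quotient in (2) equals $1-\beta(v)/j(v)$, in terms of Fujita's invariants [Ft]. We do not treat transcendental classes or simultaneous upper and lower bounds.

The proof has two main ingredients. In Section 2 we show that the logarithmic term of the Ding functional becomes convex again if one maximizes it over all negative twists. This gives the obstruction. In Section 3 the minimal model program turns (1), a condition on one valuation at a time, into a single twisting divisor that works for all valuations. Section 4 combines these with the quantization scheme of [Z] and the variational method of [BBGZ].

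## 2 Consequence of the optimal $L^2$ extension theorem

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $Ric(\omega)=-dd^c\log\omega^n$. Ricci forms are scale invariant, so a rational $t$ can be absorbed in $L$.

Assume then that $L$ and $N=K_X+L$ are ample $\mathbb Q$-line bundles. Fix Kähler forms $\omega_0\in c_1(L)$ and $\theta\in c_1(N)$. Let $dV$ be the smooth probability volume form with
$$Ric(dV)=\omega_0-\theta .$$
Sections are measured with Hermitian metrics on $L$, $N$, $K_X$ of curvature $\omega_0$, $\theta$, $\theta-\omega_0$. The set $\mathcal P$ of $\theta$-psh functions with supremum $0$ is compact in $L^1$.

For a smooth positive volume form $\nu$ and a bounded function $\phi$, define
$$\mathcal L_\nu(\phi)=\sup_{\psi\in PSH(X,\theta)}\Big(\log\int_Xe^{\psi}d\nu-\log\int_Xe^{\psi-\phi}dV\Big).$$
This functional is $1$-Lipschitz in the sup norm. By compactness of $\mathcal P$,
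$$\mathcal L_\nu(\phi)=-\log\inf_{\psi\in\mathcal P}\int_Xe^{\psi-\phi}dV+O(1), \tag{3}$$
uniformly in $\phi$. A path $\phi_s$ is a *subgeodesic* if $\Phi(x,\tau)=\phi_{\mathrm{Re}\,\tau}(x)$ satisfies $\omega_0+dd^c\Phi\ge0$.

We use the Ohsawa–Takegoshi theorem with sharp constant, due to Błocki [Bl] and Guan–Zhou [GZ], in the following form (see also [HPS]).

**Fact.** Let $\mathbb D\subset\mathbb C$ be a disc with center $s_0$ and normalized area measure $d\mu$. Let $M$ be a line bundle on $X$, and $h$ a singular metric with nonnegative curvature on its pullback to $X\times\mathbb D$. Every $\sigma\in H^0(X,K_X+M)$ of finite $L^2$ norm for $h_{s_0}$ extends to a holomorphic family $\Sigma_\tau$ with $\int_{\mathbb D}\|\Sigma_\tau\|^2_{h_\tau}d\mu\le\|\sigma\|^2_{h_{s_0}}$.

**Proposition 1.** *$\mathcal L_\nu$ is convex along smooth subgeodesics.*

*Proof.* We combine the $L^{2/m}$ argument of Berndtsson–Păun [BP] with Guan–Zhou's way of deducing subharmonicity from the sharp constant.

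Kähler forms are dense among the positive currents in $c_1(N)$ [BK], and each is a limit of normalized zero divisors [SZ]. So the supremum defining $\mathcal L_\nu$ may be taken over $\psi=\frac1m\log|\sigma|^2$ with $0\neq\sigma\in H^0(X,mN)$.

Fix such a $\psi$ and a small disc $\mathbb D$ with real center $s_0$. Put $I_0=\int_Xe^{\psi-\phi_{s_0}}dV$. By Montel's theorem and Fatou's lemma, some holomorphic extension $\Sigma$ of $\sigma$ to $X\times\mathbb D$ minimizes
$$I(\Sigma)=\int_{\mathbb D}\int_X|\Sigma|^{2/m}e^{-\Phi}\,dV\,d\mu .$$
Let $\Psi=\frac1m\log|\Sigma|^2$. The weight $(m-1)\Psi+\Phi$ gives a metric on $mN-K_X$ with curvature
$$(m-1)(\theta+dd^c\Psi)+\omega_0+dd^c\Phi\ge0 .$$
The Fact provides an extension $\Sigma'$ with $\iint|\Sigma'|^2e^{-(m-1)\Psi-\Phi}dV\,d\mu\le I_0$. By minimality and Hölder's inequality,
$$I(\Sigma)\le I(\Sigma')\le I_0^{1/m}I(\Sigma)^{1-1/m}.$$
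Hence $I(\Sigma)\le I_0$.

The function $g(\tau)=\log\int_Xe^{\Psi_\tau}d\nu$ is subharmonic, because $\Psi(x,\cdot)$ is subharmonic for each $x$. Use $\Psi_\tau$ as a competitor at time $\mathrm{Re}\,\tau$. Jensen's inequality gives
$$\int_{\mathbb D}\mathcal L_\nu(\phi_{\mathrm{Re}\,\tau})\,d\mu\ \ge\ \int_{\mathbb D}g\,d\mu-\log I(\Sigma)\ \ge\ g(s_0)-\log I_0 .$$
Taking the supremum over $\psi$, we obtain the sub-mean value inequality for the continuous function $\mathcal L_\nu(\phi_{\mathrm{Re}\,\tau})$. So it is convex in $\mathrm{Re}\,\tau$. ∎

The next observation will be used twice.

**Lemma 1.** *Let $\mathcal C$ be a compact space, and let $f:\mathcal C\times[0,\infty)\to\mathbb R$ be continuous and convex in the second variable. If $\lim_{s\to\infty}f(c,s)/s>-b$ for each $c$, then $f(c,s)\ge-bs-C$ with $C$ independent of $c$ and $s$.*

*Proof.* For each $c$ there is $s_c>0$ with $f(c,s_c)-f(c,0)>-bs_c$. This inequality persists near $c$, and by convexity it persists for all $s\ge s_c$. Take a finite cover of $\mathcal C$, and use continuity on the remaining bounded range of $s$. ∎

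For $k$ divisible, let $S_k(v)$ be the maximum, over bases $\{\sigma_j\}$ of $H^0(X,kL)$, of the mean of the numbers $v(\sigma_j)/k$. We recall three facts.

- **(a)** $S_k(v)\to S_L(v)$. For each $\epsilon>0$ and all large $k$, $S_k(v)\le(1+\epsilon)S_L(v)$ for all $v$ [BJ, Corollary 3.6].
- **(b)** $T_L(v)\ge(1+\frac1n)S_L(v)$ (Fujita; see [BJ, Proposition 3.11]).
- **(c)** If $\sigma_1,\dots,\sigma_d$ is an $L^2(dV)$-orthonormal basis of $H^0(X,kL)$, or of $H^0(X,K_X+kL)$, then $\frac1d\sum|\sigma_j|^2dV\to\omega_0^n/L^n$ uniformly as $k\to\infty$ (see [MM]).

**Proposition 2.** *If some Kähler metric $\omega\in c_1(L)$ has $Ric(\omega)<\omega$, then $S_L(v)\le A(v)+T_N(v)$ for all $v$.*

*Proof.* Take $\omega_0=\omega$ and $\theta=\omega-Ric(\omega)$, so that $dV=\omega^n/L^n$. Write $v=\mathrm{ord}_E$, $A=A(v)$ and $T=T_N(v)$.

Choose an orthonormal basis $\sigma_1,\dots,\sigma_d$ of $H^0(X,kL)$ adapted to the filtration by order of vanishing along $E$. It computes $S_k(v)$. Consider the smooth subgeodesic
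$$\phi_s=\frac1k\log\Big(\frac1d\sum_je^{s\,v(\sigma_j)}|\sigma_j|^2\Big),\qquad s\ge0 .$$

Take a relatively compact coordinate polydisc $\{|z_i|<2\}$ on $X'$, around a general point of $E=\{z_1=0\}$. There $\pi^*dV$ is comparable to $|z_1|^{2A-2}$ times Lebesgue measure, and $\pi^*\theta=dd^c\rho$ with $\rho$ smooth and bounded. On $\{|z_1|^2\le e^{-s}\}$ we have $\phi_s\circ\pi\le C$, with $C$ independent of $s$.

For $\psi\in\mathcal P$, let $f(\psi,s)$ be the mean of the psh function $\psi\circ\pi+\rho$ over
$$\{|z_1|^2=e^{-s},\ |z_2|\le1,\dots,|z_n|\le1\}.$$
It is convex in $s>-1$. It is jointly continuous, since $L^1_{loc}$ convergence of convex functions is locally uniform. Its slope at infinity is minus the generic Lelong number of $\psi\circ\pi$ along $E$, and that number is at most $T$ by Siu's decomposition.

Lemma 1 gives $f(\psi,s)\ge-(T+\epsilon)s-C_\epsilon$. By Jensen's inequality, uniformly in $\psi\in\mathcal P$,
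$$\int_Xe^{\psi-\phi_s}dV\ \ge\ c\int_s^{s+1}e^{-Ar+f(\psi,r)}dr\ \ge\ c_\epsilon\, e^{-(A+T+\epsilon)s}.$$

Now take $\nu=e^{-\phi_0}dV$, so that $\mathcal L_\nu(\phi_0)=0$. By (3), the slope of $\mathcal L_\nu(\phi_s)$ at infinity is at most $A+T$. Proposition 1 then gives $\mathcal L_\nu(\phi_s)\le(A+T)s$ for all $s\ge0$. Use the competitor $\psi=0$ and differentiate at $s=0$:
$$\frac{\int_X\dot\phi_0\,e^{-\phi_0}dV}{\int_Xe^{-\phi_0}dV}\le A+T .$$
We have $\dot\phi_0\ge0$ and $\int_X\dot\phi_0\,e^{k\phi_0}dV=S_k(v)$. By (c), $e^{k\phi_0}\to1$ uniformly. So the left side tends to $S_L(v)$ as $k\to\infty$. ∎

## 3 Consequence of the minimal model theory

Write $|M|_{\mathbb Q}$ for the set of effective $\mathbb Q$-divisors $D\sim_{\mathbb Q}M$. For $M$ ample, $T_M(v)=\sup\{v(D):D\in|M|_{\mathbb Q}\}$.

**Proposition 3.** *Let $B$ be an effective $\mathbb Q$-divisor on a projective manifold $X$, with $M=K_X+B$ ample. Suppose that*
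$$v(B)\le A(v)+T_M(v)\quad\text{for all }v.$$
*Then for each rational $\kappa\in(0,1)$ there is $D\in|M|_{\mathbb Q}$ such that*
$$\kappa\,v(B)\le\kappa A(v)+v(D)\quad\text{for all }v.$$

*Proof.* Take a dlt blow-up [Fn, Theorem 3.10]. This is a projective birational morphism $p:Y\to X$ with
$$p^*(K_X+B)=K_Y+\Theta+\Gamma,$$
where $(Y,\Theta)$ is $\mathbb Q$-factorial dlt and $\Gamma\ge0$ is supported in $\lfloor\Theta\rfloor$. As $(Y,\Theta)$ is log canonical, $v(B)\le A(v)+v(\Gamma)$ for all $v$.

If $K_Y+\Theta$ is pseudoeffective, then
$$p^*M-\kappa\Gamma=\kappa(K_Y+\Theta)+(1-\kappa)p^*M$$
is big. So there is $D\in|M|_{\mathbb Q}$ with $p^*D\ge\kappa\Gamma$, and this $D$ has the required property.

Suppose that $K_Y+\Theta$ is not pseudoeffective. We will find a valuation violating the hypothesis.

By [BCHM], a $(K_Y+\Theta)$-minimal model program with scaling of an ample divisor ends with a Mori fiber space $Y'\to Z$. Primes will denote push-forwards to $Y'$. The pair $(Y',\Theta')$ is $\mathbb Q$-factorial dlt, the relative Picard number is one, and $-(K_{Y'}+\Theta')$ is relatively ample.

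Let $\deg$ denote the intersection number with a fixed curve in a fiber. A prime divisor has positive degree if it dominates $Z$, and degree zero otherwise. For $D\in|M|_{\mathbb Q}$, let $D'$ be the push-forward of $p^*D$. Then
$$\deg D'-\deg\Gamma'=\deg(K_{Y'}+\Theta')=:-c<0. \tag{4}$$
In particular $\deg\Gamma'>0$. Let $E_1,\dots,E_r$, with $r\ge1$, be the components of $\lfloor\Theta'\rfloor$ that dominate $Z$. Put $e_i=\deg E_i>0$.

On a general fiber $F$, the pair $(F,\Theta'|_F)$ is dlt and $-(K_F+\Theta'|_F)$ is ample. By Ambro's connectedness theorem [A, Theorem 6.6], it has a log canonical center contained in all the others. The pair has simple normal crossings at the generic point of this center. Each $E_i\cap F$ is normal, and the components of intersections of these divisors are log canonical centers. It follows that
$$W=E_1\cap\dots\cap E_r\cap F$$
is nonempty and irreducible, of codimension $r$ in $F$.

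So $\bigcap E_i$ has exactly one component dominating $Z$. Let $v$ be the monomial valuation at its generic point with $v(E_i)=e_i$. It is a positive multiple of some $\mathrm{ord}_E$, and we extend $A$ and $T_M$ to it by homogeneity. Its log discrepancy for $(Y',\Theta')$ is zero, and $v(\Gamma')=\deg\Gamma'$.

**Claim 1.** *$v(D')\le\deg D'$ for every $D\in|M|_{\mathbb Q}$.*

Assume this for the moment. Since $K_X+B-D\sim_{\mathbb Q}0$, the pairs $(X,B-D)$ and $(Y',\Theta'+\Gamma'-D')$ have the same log discrepancies. By (4),
$$A(v)-v(B)+v(D)=v(D')-v(\Gamma')\le-c .$$
Neither $v$ nor $c$ depends on $D$. Therefore $A(v)+T_M(v)\le v(B)-c$, a contradiction.

It remains to prove the claim. Choose $F$ general, so that it is not contained in $\mathrm{Supp}\,D'$. The divisors $e_i^{-1}E_i|_F$ are numerically equivalent, and $H^1(F,\mathcal O_F)=0$ by Kawamata–Viehweg vanishing. So for $m$ divisible, the divisors $(m/e_i)E_i|_F$ are cut out by sections $\sigma_i$ of a single ample line bundle $H$.

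Let $V$ be the closure of a component of the fiber of $[\sigma_1:\dots:\sigma_r]$ through a general point of $F$. Then $\dim V\ge\dim W+1$. The points of $W$ where $(Y',\sum E_i)$ does not have simple normal crossings form a set of dimension at most $\dim V-2$. A general complete intersection curve $C\subset V$ avoids this set, and is not contained in $\mathrm{Supp}\,D'$ or in any $E_i$.

The ratios $\sigma_i/\sigma_1$ are nonzero constants on $C$. Hence $\sigma_1|_C$ vanishes only at points of $W$. Moreover, on each branch $\gamma$ of $C$ at such a point, there is $\rho_\gamma>0$ with $\mathrm{ord}_\gamma(E_i)=\rho_\gamma e_i$ for all $i$.

Expand a local equation of a multiple of $D'$ in coordinates that include equations of the $E_i$. This gives $\mathrm{ord}_\gamma(D')\ge\rho_\gamma v(D')$. Thus
$$\frac{\deg D'}{m}\,H\cdot C=D'\cdot C\ \ge\ v(D')\sum_\gamma\rho_\gamma=\frac{v(D')}{m}\,H\cdot C .$$
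Since $H\cdot C>0$, the claim follows. ∎

## 4 Proof of Theorem 2

We keep the notation of Section 2. The Monge–Ampère energy is
$$\mathcal E(\phi)=\frac1{(n+1)L^n}\sum_{j=0}^n\int_X\phi\,(\omega_0+dd^c\phi)^j\wedge\omega_0^{n-j}.$$
The **first step** is an inequality of Moser–Trudinger type in which the twist may depend on the potential.

**Proposition 4.** *Suppose $\gamma:=\inf_v(A(v)+T_N(v))/S_L(v)>1$. For every $a>1$ there is $C_a$ with the following property. For each Kähler potential $\phi$ of $\omega_0$ with $\sup\phi=0$, there is $\psi\in\mathcal P$ such that*
$$\int_Xe^{\psi-\phi}dV\le C_a\,e^{-a\mathcal E(\phi)}. \tag{5}$$

*Proof.* Put $b=\sqrt a$. For $k$ large and divisible, let $H_k=H^0(X,K_X+kL)$, $d=\dim H_k$ and $p=\frac k{k-1}$. A basis $\{\sigma_j\}$ of $H_k$ defines a divisor
$$B=\frac1{(k-1)d}\sum_j\mathrm{div}(\sigma_j),\qquad K_X+B\sim_{\mathbb Q}pN .$$
Multiplication by a fixed section of $k_0L-K_X$ embeds $H_k$ in $H^0(X,(k+k_0)L)$, and the ratio of the dimensions tends to $1$. So by (a), for large $k$, all bases and all $v$,
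$$v(B)\le\gamma S_L(v)\le A(v)+T_{pN}(v). \tag{6}$$
Fix $k$ so that (6) holds, $H_k$ has no base points, and $\frac1d\sum|\sigma_j|^2dV\le b\,\omega_0^n/L^n$ for orthonormal bases. The last condition is possible by (c).

*The inequality for Bergman potentials.* The Kähler forms $\omega'=\omega_0+\frac1{k-1}\theta$ and $\theta'=p\theta$ satisfy $Ric(dV)=\omega'-\theta'$. So Proposition 1 applies to the functional $\mathcal L'$ defined with $\omega'$, $\theta'$ and $\nu=dV$.

Let $\mathcal C$ be the compact set of pairs consisting of an orthonormal basis $\{\sigma_j\}$ and numbers $\mu_j\le0$ with mean $-1$. Each pair gives a smooth $\omega'$-subgeodesic
$$\chi_s=\frac1{k-1}\log\sum_je^{ks\mu_j}|\sigma_j|^2 .$$
Put $\chi_B=\frac1{(k-1)d}\sum\log|\sigma_j|^2$. The arithmetic–geometric mean inequality gives $\chi_s\ge\chi_B-ps$. Since $\mu_j\ge-d$, we also have $\chi_s\ge-pds-C$.

For rational $\kappa\in(0,1)$, (6) and Proposition 3 give $D\in|pN|_{\mathbb Q}$ such that all log discrepancies of $(X,\kappa B-D)$ are positive. Write $[D]=\theta'+dd^c\psi_D$. Then $e^{\psi_D-\kappa\chi_B}$ is integrable, as one sees on a log resolution. Combining the two lower bounds for $\chi_s$ with weights $\kappa$ and $1-\kappa$, we get
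$$\lim_{s\to\infty}\mathcal L'(\chi_s)/s\ \ge\ -p\,(\kappa+(1-\kappa)d).$$
Let $\kappa\to1$. The slope is then at least $-p$ at every point of $\mathcal C$. Proposition 1 and Lemma 1 give
$$\mathcal L'(\chi_s)\ge-pbs-C\quad\text{uniformly on }\mathcal C\times[0,\infty). \tag{7}$$

*Passage to all potentials.* This part follows [Z]. Given $\phi$, choose an orthonormal basis which is also orthogonal for the norm $\int|\sigma|^2e^{-k\phi}dV$. Write
$$\int_X|\sigma_j|^2e^{-k\phi}dV=e^{-k\lambda_j}.$$
Then $\lambda_j\le0$. Let $\bar\lambda$ be the mean of the $\lambda_j$.

Let $\phi_r$, $0\le r\le1$, be the weak geodesic from $0$ to $\phi$. It satisfies $\dot\phi_0\le\phi\le0$ and $\int\dot\phi_0\,\omega_0^n/L^n=\mathcal E(\phi)$. By Berndtsson's positivity theorem [Be], the function
$$r\mapsto-\frac1{kd}\log\det\Big(\int_X\langle\sigma_i,\sigma_j\rangle e^{-k\phi_r}dV\Big)$$
is convex. Its values at $0$ and $1$ are $0$ and $\bar\lambda$. Comparing with its derivative at $0$,
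$$\bar\lambda\ \ge\ \int_X\dot\phi_0\,\frac1d\sum_j|\sigma_j|^2dV\ \ge\ b\,\mathcal E(\phi).$$

Write $\lambda_j=s\mu_j$, with $s=-\bar\lambda$ and $\mu_j$ as above. By (7) and (3), there is $\psi\in\mathcal P$ with $\int e^{p\psi-\chi_s}dV\le Ce^{pbs}$. Also $\int e^{(k-1)\chi_s-k\phi}dV=d$. Hölder's inequality gives
$$\int_Xe^{\psi-\phi}dV\le\Big(\int_Xe^{p\psi-\chi_s}dV\Big)^{1/p}d^{1/k}\le C'e^{bs}\le C'e^{-b^2\mathcal E(\phi)}.\qquad∎$$

The **second step** produces a smooth metric. The twists in (5) may be singular. We replace them by finitely many smooth ones and look for a local minimum.

**Proposition 5.** *Let $G$ be a compact group of automorphisms, possibly trivial, preserving $\omega_0$ and $\theta$. Suppose that for every $a>1$, (5) holds for all $G$-invariant Kähler potentials $\phi$ with $\sup\phi=0$, with $\psi\in\mathcal P$ also $G$-invariant. Then for every $t>1$ there is a Kähler metric $\omega\in c_1(L)$ with $Ric(\omega)<t\omega$.*

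*Proof.* All functions below are $G$-invariant. Decreasing smooth approximations [BK] are made invariant by averaging. Put
$$\mathcal K_\Lambda=\{\phi\in PSH(X,\omega_0):\ \sup\phi=0,\ \mathcal E(\phi)\ge-\Lambda\}.$$
We use the following facts from [BBGZ].

- The energy is upper semicontinuous in $L^1$, and $\mathcal K_\Lambda$ is compact.
- For every $q$, the integral $\int e^{-q\phi}dV$ is bounded on $\mathcal K_\Lambda$.
- For $\phi$ of finite energy and $f$ continuous, the derivative of $\mathcal E(P(\phi+\epsilon f))$ at $\epsilon=0$ is $\int f\,(\omega_0+dd^c\phi)^n/L^n$. Here $P$ denotes the $\omega_0$-psh envelope.

In particular $\int e^{\psi-\phi}dV$ is continuous on $\mathcal P\times\mathcal K_\Lambda$. By approximation and compactness of $\mathcal P$, (5) extends to every $\phi\in\mathcal K_\Lambda$.

Fix $1<a<t$ and put $\theta_t=\theta+(t-1)\omega_0$. Given $\phi\in\mathcal K_\Lambda$, take $\psi$ as in (5). The function $\Psi=\psi+(t-1)\phi$ is $\theta_t$-psh, and
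$$\int_Xe^{\Psi-t\phi}dV<2C_ae^{a\Lambda},\qquad\int_Xe^{\Psi}dV\ge e^{-C_1}. \tag{8}$$
Here $C_1$ is independent of $\phi$ and $\Lambda$, by Jensen's inequality and the uniform $L^1$ bound for sup-normalized potentials. Fix $\Lambda>0$ so large that
$$(t-a)\Lambda-\log(2C_a)>C_1+1. \tag{9}$$

By approximation from above, (8) also holds for some smooth $\Psi$ with $\theta_t+dd^c\Psi>0$. For fixed $\Psi$, it is an open condition on $\phi\in\mathcal K_\Lambda$. So there are finitely many smooth strictly $\theta_t$-psh functions $\Psi_1,\dots,\Psi_q$ such that each $\phi\in\mathcal K_\Lambda$ satisfies (8) with one of them. Define
$$Z_l(\phi)=\int_Xe^{\Psi_l-t\phi}dV,\qquad\mathcal M(\phi)=\frac1q\log\sum_{l=1}^qZ_l(\phi)^{-q},\qquad\mathcal D=\mathcal M-t\mathcal E .$$
The functional $\mathcal M$ is increasing in $\phi$, and $\mathcal D$ is unchanged by adding constants to $\phi$.

As $\mathcal D$ is lower semicontinuous on $\mathcal K_\Lambda$, it has a minimizer $\phi$ there. By (8), $\mathcal D(0)\le C_1+1$, while $\mathcal D\ge(t-a)\Lambda-\log(2C_a)$ wherever $\mathcal E=-\Lambda$. So (9) forces $\mathcal E(\phi)>-\Lambda$.

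Let $f$ be continuous. For small $|\epsilon|$, the envelope $P(\phi+\epsilon f)$ lies in $\mathcal K_\Lambda$ after subtracting its supremum. Hence
$$\mathcal M(\phi+\epsilon f)-t\,\mathcal E(P(\phi+\epsilon f))\ \ge\ \mathcal D(P(\phi+\epsilon f))\ \ge\ \mathcal D(\phi),$$
with equality at $\epsilon=0$. Differentiating gives
$$\frac{(\omega_0+dd^c\phi)^n}{L^n}=e^{\Psi_*-t\phi}dV,\qquad\Psi_*=\log\sum_lc_le^{\Psi_l}, \tag{10}$$
where $c_l=Z_l(\phi)^{-q-1}/\sum_jZ_j(\phi)^{-q}>0$. Invariant test functions suffice here, because both measures are invariant.

The function $\Psi_*$ is again smooth and strictly $\theta_t$-psh. The density in (10) lies in $L^2$, so $\phi$ is bounded, by Kołodziej's theorem [K] and uniqueness of finite energy solutions with a given measure. Bounded solutions of (10) are smooth by Székelyhidi–Tosatti [ST]. Thus $\omega=\omega_0+dd^c\phi$ is Kähler, and
$$Ric(\omega)=t\omega-(\theta_t+dd^c\Psi_*)<t\omega.\qquad∎$$

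*Proof of Theorem 2.* Suppose $Ric(\omega)<t\omega$. Then $Ric(\omega)<t_0\omega$ for some rational $t_0\in(0,t)$, and both $K_X+t_0L$ and $K_X+tL$ are ample. Apply Proposition 2 to $t_0L$. Since $T$ is superadditive in the class, (b) gives
$$A+T_{K_X+tL}\ \ge\ A+T_{K_X+t_0L}+(t-t_0)T_L\ \ge\ \Big(t+\frac{t-t_0}n\Big)S_L .$$
This proves (1).

Conversely, suppose $K_X+tL$ is ample and (1) holds. For $0<\kappa<1$ and $t_0$ close enough to $t$, the class $K_X+t_0L-\kappa(K_X+tL)$ is ample, so $T_{K_X+t_0L}\ge\kappa T_{K_X+tL}$. Taking $\kappa$ close to $1$, we see that both hypotheses hold for some rational $t_0\in(0,t)$. Apply Propositions 4 and 5 to $t_0L$, with parameter $t/t_0>1$. Dividing the resulting metric by $t_0$ gives $\omega\in c_1(L)$ with $Ric(\omega)<t\omega$.

Finally let $L=-K_X$, and let $u$ be the supremum in (2). Ampleness of $K_X+tL$ means $t>1$. In that case
$$A+T_{K_X+tL}-tS=t(T-S)-(T-A).$$
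So (1) implies $t\ge u$. If $t>u$, the right side is at least $(t-u)S/n$ by (b), and (1) holds. This proves (2). ∎

## 5 Proof of Theorem 1

Let $(X,L)$ be any polarized toric manifold. Write its polytope as
$$P=\{y:\ \ell_r(y)=\langle v_r,y\rangle+a_r\ge0\ \text{ for all }r\},$$
where the $v_r$ are the primitive inward facet normals. Let $P_c$ be its barycenter.

**Proposition 6.** *For $t>0$, the class $c_1(L)$ contains a Kähler metric with $Ric(\omega)<t\omega$ if and only if $K_X+tL$ is ample and $t\,\ell_r(P_c)>1$ for all $r$.*

For $L=-K_X$ we have $a_r=1$. The conditions become $t>1$ and $\langle v_r,\frac t{t-1}P_c\rangle>-1$ for all $r$. This is the range $t>1$ of Theorem 1. At the threshold, $\frac{t}{t-1}P_c=Q'$, which gives the formula for $U(X_\triangle)$.

*Proof.* Both conditions are open in $t$ and persist when $t$ increases. So we may take $t$ rational and rescale to $t=1$. When $N=K_X+L$ is ample, its polytope is $P_N=\{y:\ell_r(y)\ge1\text{ for all }r\}$.

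*Necessity.* Let $v$ be the toric valuation of a primitive vector $\xi=\sum\xi_jv_j$, expanded in a cone of the fan containing it. The usual toric formulas (see [BJ]) are
$$A(v)=\sum\xi_j,\qquad S_L(v)=\sum\xi_j\ell_j(P_c),\qquad T_N(v)=\max_{y\in P_N}\sum\xi_j(\ell_j(y)-1).$$
Theorem 2 therefore gives
$$0<A(v)+T_N(v)-S_L(v)=\max_{y\in P_N}\langle\xi,y-P_c\rangle .$$
For $\xi=-v_r$, the right side is at most $\ell_r(P_c)-1$.

*Sufficiency.* The hypotheses also hold for $t_0L$, for some rational $t_0<1$. By Proposition 5 applied to $t_0L$, it is enough to prove (5) for torus invariant potentials whenever $N$ is ample and $P_c\in P_N$. The estimate is a variant of one in [BB].

Choose $\omega_0$ and $\theta$ invariant. In the coordinates $x_i=\log|z_i|^2$ they have convex potentials $u_0$ and $g_0$, whose gradient images are the interiors of $P$ and $P_N$. The measure $dV$ pushes forward to a multiple of $e^{g_0-u_0}dx$.

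Since $P_c\in P_N$, the function $\psi=\langle P_c,x\rangle-g_0$ belongs to $\mathcal P$ after adding a constant. With $u=u_0+\phi$,
$$\int_Xe^{\psi-\phi}dV=C\int_{\mathbb R^n}e^{\langle P_c,x\rangle-u(x)}dx .$$

Let $u^*$ be the Legendre transform of $u$. Then $-\mathcal E(\phi)$ is the mean of $u^*-u_0^*$ over $P$ [BB]. As $\phi\le0$, the convex function $f=u^*-\min_Pu_0^*$ is nonnegative. Its mean is at most $-\mathcal E(\phi)+C$.

Fix $a>1$. For $\rho>0$ small, every $y$ with $|y-P_c|\le\rho$ is the barycenter of a probability measure on $P$ whose density, relative to the uniform probability measure, is affine and lies in $[0,a]$. Jensen's inequality for $f$ gives $u^*(y)\le-a\mathcal E(\phi)+C$ for these $y$. Therefore
$$u(x)\ \ge\ \sup_{|y-P_c|\le\rho}\big(\langle y,x\rangle-u^*(y)\big)\ \ge\ \langle P_c,x\rangle+\rho|x|+a\mathcal E(\phi)-C .$$
Integration over $\mathbb R^n$ gives (5). ∎

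## 6 Examples

**Example 1.** For $Bl_p\mathbb P^2$, take the polygon with vertices $(0,-1),(-1,0),(-1,2),(2,-1)$. Then $P_c=(\frac1{12},\frac1{12})$ and $Q'=6P_c$, so $U=\frac65$. Equation $(*)_t$ is solvable exactly when $t\notin[\frac67,\frac65]$.

**Example 2.** For $Bl_{p,q}\mathbb P^2$, take the polygon with vertices $(0,-1),(-1,0),(-1,1),(1,1),(1,-1)$. Then $P_c=(\frac2{21},\frac2{21})$ and $Q'=\frac{21}2P_c$, so $U=\frac{21}{19}$. Equation $(*)_t$ is solvable exactly when $t\notin[\frac{21}{25},\frac{21}{19}]$.

**Example 3.** On $Bl_p\mathbb P^2$, let $L=H-bE$ with $b\in(0,1)$ rational, where $H$ is the line class and $E$ the exceptional curve. The polytope is $\{y_1,y_2\ge0,\ b\le y_1+y_2\le1\}$. The mean of $y_1+y_2$ on it is $\frac{2(1+b+b^2)}{3(1+b)}$. By Proposition 6, $c_1(L)$ contains a Kähler metric with $Ric(\omega)<t\omega$ exactly when
$$t>\max\Big\{\frac1b,\ \frac{3(1+b)}{(1-b)(1+2b)}\Big\}.$$
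Ampleness of $K_X+tL$ alone requires only $t>\max\{\frac1b,\frac2{1-b}\}$.
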